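# CONCISE CERTIFICATES FOR KNOTTEDNESS AND THURSTON NORM

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

How much information is needed to prove that a surface has minimal genus? Lackenby [11], following a strategy announced by Agol [1], showed that a polynomial amount is enough. Our aim is to show that the proof need be no longer, up to a constant factor, than the triangulation of the ambient manifold.

For a compact orientable surface $S$, let $\chi_-(S)$ be the sum of $\max\{-\chi,0\}$ over its components. The *Thurston norm* of a class in $H_2(M,\partial M)$ is the least value of $\chi_-$ on an embedded oriented representative [16]. The input to the decision problem THURSTON NORM OF A HOMOLOGY CLASS consists of a triangulation of a compact orientable 3-manifold $M$ with $t$ tetrahedra, an integral 1-cocycle $\phi$ and an integer $n$, with all numbers in binary. The question is whether the Poincaré dual of $[\phi]$ has norm $n$.

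The main theorem of [11] places this problem in NP. The certificate given there records linearly many surfaces, each with linearly many coordinates, each of which may have linearly many digits. The bounds of [11, Section 13.1] therefore allow order $t^3$ bits for these surfaces alone. That certificate also grows with $\phi$, and it contains auxiliary certificates for 3-ball recognition. We prove the following.

**Theorem 1.1.** *There are a polynomial-time verifier and a constant $C$ with the following property. An instance of* THURSTON NORM OF A HOMOLOGY CLASS *with $t\geq 2$ tetrahedra has a positive answer if and only if the verifier accepts some certificate of at most $Ct\log t$ bits.*

The bound does not depend on $\phi$ or $n$, and there is no further hypothesis on $M$. Note that listing the face pairings of the triangulation already takes order $t\log t$ bits.

The exterior of a knot with a diagram of $c$ crossings has an easily constructed triangulation with $O(c)$ tetrahedra. A generator of its second relative homology has norm $\max\{2g-1,0\}$, where $g$ is the genus. So we obtain the following.

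**Corollary 1.2.** *The genus of a knot given by a diagram with $c$ crossings has a certificate of $O(c\log c)$ bits, verifiable in polynomial time. In particular, so does the non-triviality of a non-trivial knot.*

### 1.1. Overview of the proof

The certificate is a sutured manifold hierarchy in the sense of Gabai [7]. Each manifold in it is given by an ideal triangulation, in which the sutures are drilled-out edges. We decompose along a normal or spun-normal surface and then crush. Every tetrahedron containing a quadrilateral disappears, and no tetrahedra are created. Hence it suffices to name a surface with quadrilaterals in $k$ tetrahedra using $O(k\log t)$ bits. There are three difficulties.

The first is that a surface spun around the whole boundary need not be normalisable. Sheets can pass from one end to another indefinitely, losing weight each time. We prevent this by leaving a suitable part of the boundary unspun. If no cohomology class vanishes on that part, the manifold is a homology product, and the hierarchy can stop.

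The second is that we cannot afford to write down coordinates. We show that the surface can be chosen to be determined by the disc types occurring in those $k$ tetrahedra.

The third is that crushing changes the manifold. It does so by cutting along annuli and by splitting off closed summands. The annuli can be checked in polynomial time. The summands do not affect the norm, so we never need to recognise them.

### 1.2. Comparison with earlier work

The use of hierarchies as certificates is due to Agol [1] and Lackenby [11]. Agol's outline also used spun-normal surfaces; see [11, Section 1.3]. Lackenby used handle structures, and we follow his use of the Agol–Hass–Thurston algorithm [2] to analyse parallelity bundles. We do not use his main theorem or his theory of allowable hierarchies.

Crushing is due to Jaco and Rubinstein [8], and the description of surfaces by quadrilaterals to Tollefson [17]. The obstruction to spinning is familiar for fibres [9, 19]. Section 5 is modelled on work of Oertel [14] and Tollefson and Wang [18]. Lemma 2.4 is a version of the known fact that homology products are taut; compare [6].

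Other certificates for knottedness are given in [3, 10, 12], and related problems are shown to lie in NP or co-NP in [4, 13]. We know of no earlier bound on certificates for the Thurston norm that is close to linear.

We do not prove that the Thurston norm can be computed in polynomial time, and we have not been able to remove the factor $\log t$. Theorem 1.1 concerns the length of proofs. Searching through our certificates would be slower than the enumeration of Cooper and Tillmann [5].

### 1.3. Structure of the paper

Section 2 contains the sutured manifold theory that we need. Section 3 introduces the surfaces, and Section 4 explains how to crush along them. In Section 5, we show that they can be described concisely, and in Section 6, we show that they exist. Section 7 gives the certificate and its verification.

## 2. Marked manifolds

### 2.1. Definition

A *marked manifold* is a compact oriented 3-manifold $N$, together with a union $A=A(N)$ of disjoint annuli in $\partial N$ and a sign on each component of $R=R(N)=\mathrm{cl}(\partial N-A)$. Sphere components of $R$ are always capped off with balls. The positive part $R_+$ is oriented outwards and the negative part $R_-$ inwards, so that they represent the same class in $H_2(N,A)$. An annulus of $A$ is *vertical* if it joins opposite signs, and *horizontal* otherwise.

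A connected marked manifold with non-empty boundary is *taut* if

1. it is irreducible;
2. $R$ and the horizontal annuli are incompressible;
3. $R_+$ and $R_-$ both minimise $\chi_-$ in their class in $H_2(N,A)$.

It is *weakly taut* if it is the connected sum of a taut marked manifold and a closed manifold. If $N$ is taut, then either it is a ball with a single vertical annulus, or $A$ is $\pi_1$-injective.

We say that $N$ is *degenerate* if $\partial N$ is a single torus on which $R$ has only one sign. It is *bare* if, in addition, $A$ is empty.

We will often adjust the boundary of a surface by attaching annuli parallel into $A$. This never increases $\chi_-$.

**Lemma 2.1.** *Suppose that $N$ satisfies (1) and (3), and that $A$ is $\pi_1$-injective. Let $F$ be a connected union of components of $R$ of one sign and annuli of $A$. Then $F$ is incompressible, unless $F=\partial N$ is a torus.*

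*Proof.* If $\chi(F)<0$, a compression would contradict (3). If $F$ is an annulus, its core is parallel to a core of $A$. An irreducible manifold with a compressible boundary torus is a solid torus. $\square$

### 2.2. Cutting along annuli

**Lemma 2.2.** *Let $X$ be a connected marked manifold that is not bare. Let $B$ be a union of disjoint properly embedded annuli with boundary in $R$, such that no curve of $\partial B$ bounds a disc in $R$. Cut along $B$ and add the copies of $B$ to the marking. Then $X$ is taut if and only if all the pieces are. If the pieces are weakly taut, then so is $X$.*

*Proof.* We may assume that $B$ is non-empty. Then neither a taut $X$ nor a taut piece can be a ball. So in either direction $A\cup B$ is $\pi_1$-injective, and $X$ is irreducible if and only if the pieces are.

A surface with boundary in $A$ can be surgered to meet $B$ in core curves, without increasing $\chi_-$. After this, $\chi_-$ is additive over the pieces. Conversely, representatives of $[R_+]$ in the pieces can be joined by annuli to give a representative in $X$. So (3) holds for $X$ if and only if it holds for the pieces. Lemma 2.1 then gives (2). For the last statement, remove the closed summands, which lie in the interiors of the pieces. $\square$

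### 2.3. Tautness pulls back

We use the following theorem of Gabai and Scharlemann ([15, Theorem 3.6]; see also [11, Theorem 2.3]).

> Suppose that a sutured manifold $(N,\gamma)$ is decomposed along $T$. Suppose that no curve of $\partial T$ bounds a disc in $\partial N-\gamma$, and that no component of $N$ is a solid torus without sutures. If the resulting sutured manifold is taut, then so are $(N,\gamma)$ and $T$.

Let $N$ be a connected marked manifold, possibly closed, that is not bare and has no disc components of $R$. A *decomposing surface* is a compact oriented properly embedded surface $T$, without sphere components, satisfying the following conditions.

- No circle of $\partial T\cap R$ bounds a disc in $R$.
- On each vertical annulus, $\partial T$ is positively transverse to the fibres running from $R_-$ to $R_+$.
- If there is a horizontal annulus, then $\partial T$ consists of core curves of $A$.

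Cutting along $T$ gives a marked manifold $X$. The two sides of $T$ receive signs from its orientation. The annuli of $X$ are formed from the pieces of $A$, together with strips along $\partial T\cap R$ where opposite signs meet.

**Lemma 2.3.** *Suppose that every component of $X$ is weakly taut and non-degenerate. If $\partial N\neq\emptyset$, then $N$ is weakly taut. If $N$ is closed, then $T$ minimises $\chi_-$ in its homology class.*

*Proof.* Remove the closed summands from $X$, and hence from $N$. This cannot increase the Thurston norm of $[T]$. So we may assume that the components of $X$ are taut.

Place one suture in each vertical annulus of $N$. Place two in each horizontal annulus, close to one of its ends. The sutures inherited by $X$ are parallel cores of $A(X)$. An annulus that receives more than two of them adjoins a component of $R(N)$, which is not a disc. So each ball component of $X$ has one suture. The other components are taut as sutured manifolds, by (3) and Lemma 2.1.

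The quoted theorem shows that $T$ and the sutured manifold $N$ are taut. Every annulus of $N$ contains a suture, so (2) follows. We obtain (3) by adjusting boundaries with annuli. $\square$

### 2.4. Terminal manifolds

Let $\bar R$ be the union of $R$ and the horizontal annuli. Let $N$ be connected, with no disc components of $R$. We call $N$ *terminal* if one of the following holds.

- (T1) $\partial N$ is a single torus, and some core of $A$ is non-zero in $H_1(N;\mathbb Q)$.
- (T2) $\chi(R_+)=\chi(R_-)$, and $H_*(N,F;\mathbb Q)=0$ for some component $F$ of $\bar R$.

**Lemma 2.4.** *A terminal manifold is weakly taut.*

*Proof.* Case (T1) is immediate, so assume (T2). Let $F'=\mathrm{cl}(\partial N-F)$. By duality, $H_*(N,F';\mathbb Q)=0$. In particular, $F'$ is connected, and both $F$ and $F'$ carry the non-zero group $H_1(N;\mathbb Q)$. So no sphere separates boundary components. After removing a closed summand, we may assume that $N$ is irreducible.

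If $F$ is an annulus, then (T1) holds. If $F$ is a torus, then $N$ has two boundary tori, which are incompressible, and $N$ is taut. So suppose that $\chi(F)<0$ and, say, that $F$ is negative. Since $\chi(R_-)=\chi(N)=\chi(F)$, the other negative components of $\bar R$ have zero Euler characteristic.

Take a representative of $[R_-]$. Subtract these other components and attach annuli. Without increasing $\chi_-$, we obtain a surface homologous to $F$ with boundary $\partial F$. Its dual graph is a tree, because $F$ carries $H_1(N;\mathbb Q)$. So one of its components, $S$, separates $F$ from $F'$. Both sides of $S$ carry $H_1(N;\mathbb Q)$, and hence so does $S$, by Mayer–Vietoris. Thus $b_1(S)\geq b_1(F)$. As $S$ is closed exactly when $F$ is, $\chi_-(S)\geq\chi_-(F)$. This proves (3).

It follows that the components of $R$ with negative Euler characteristic are incompressible. No component of $\partial N$ is a torus. So every core of $A$, or of an annulus of $R$, is parallel to a boundary curve of one of these components. This proves (2). $\square$

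## 3. Spun surfaces

### 3.1. Marked triangulations

A *marked triangulation* is a connected complex, obtained from oriented tetrahedra by pairing all their faces with orientation-reversing maps, in which some edges are marked. A vertex is *finite* if its link is a sphere and it meets no marked edge. Every other vertex $v$ has a sign $\sigma_v=\pm1$.

Removing neighbourhoods of the signed vertices and the marked edges gives a marked manifold $N$. It has an annulus for each marked edge, and a component $R_v$ of $R$ for each signed vertex. We require that $N$ is not bare and that no $R_v$ is a disc. We apply the terms of Section 2 to the triangulation as well as to $N$. A *link* is a normal surface parallel to some $R_v$ or surrounding a finite vertex.

Give the $i$th unmarked edge the weight $1+\epsilon^i$, where $\epsilon>0$ is small and transcendental. The *weight* $w(T)$ of a compact surface is the sum of the weights of its intersections with unmarked edges. Surfaces of equal weight therefore meet each unmarked edge equally often. The *cost* of $T$ is $c(T)=-\chi(T)$.

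### 3.2. Least surfaces

Let $z\in H^1(N;\mathbb Z)$. Let $W$ be a set of signed vertices containing every $v$ for which $z|R_v\neq0$. We allow $W$ to be non-empty only when all marked edges are vertical.

For $v\in W$, represent $z|R_v$ by a map $h_v\colon R_v\to\mathbb R/\mathbb Z$ with the following properties.

- The set $h_v^{-1}(0)$ is a 1-manifold that misses the unmarked edges and has no circle bounding a disc.
- On each boundary circle, $h_v$ is a covering or is constant.
- If $z|R_v=0$, then $h_v$ is a non-zero constant.

Attach $R_v\times[0,\infty)$ to $N$ for each $v\in W$, and extend the faces, edges and annuli as products. Let $N_D$ be the part of this manifold of depth at most $D$. The *spiral* at $v$ is
$$\{(p,s):h_v(p)+\sigma_v s=0\},$$
oriented by the direction in which this function increases. If $z|R_v=0$, it is an infinite family of copies of $R_v$.

Unless stated otherwise, a *surface* is now oriented and properly embedded, and has no sphere components. Its boundary lies in the extended annuli and contains no circle that bounds a disc there. Outside a compact set, it consists of $m\geq1$ parallel copies of each spiral. When $W$ is empty, it is compact.

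A *competitor* for $T$ is a surface that agrees with $T$ outside a compact set and is homologous to it, relative to $A$, by a compactly supported homology. Differences of cost and weight between competitors are well defined. We call $T$ *minimal* if no competitor has smaller cost. We call it *least* if no competitor has smaller $(c,w)$ in the lexicographic order. We use the same terms for compact surfaces with prescribed boundary on $R$.

For the rest of this section, $N$ is taut, or is closed and irreducible.

**Lemma 3.1.** *Let $T_1$ and $T_2$ be transverse surfaces, disjoint outside a compact set, with boundaries in minimal position. Then their oriented double-curve sum is homologous to a surface without spheres, with the same boundary and ends, whose $(c,w)$ is at most the sum of those of $T_1$ and $T_2$. If both are least, we can arrange equality.*

*Proof.* Suppose that some curve of intersection bounds a disc in one of the surfaces. Choose an innermost such disc $E$ of least weight, say in $T_1$.

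If $\partial E$ bounds a disc in $T_2$, replace that disc by a copy of $E$. Otherwise compress $T_2$ along $E$. This lowers its cost, unless the component is a compressible torus, which is null-homologous and can be discarded. In each case the number of intersection curves falls and $(c,w)$ does not rise. For least surfaces, $(c,w)$ cannot fall either. When no such disc remains, the double-curve sum has no spheres. $\square$

**Lemma 3.2.** *Let $T$ be least (respectively, minimal). Suppose that $j$ parallel copies of $T$ are the sum of surfaces $T_1$ and $T_2$, in the sense that ends, classes, costs and weights add. Then $T_1$ is least (respectively, minimal). In particular, this holds for any union of components of the $j$ copies.*

*Proof.* Otherwise, Lemma 3.1 gives a better competitor for the $j$ copies. Label its complementary regions by intersection number modulo $j$, as in [16, Lemma 1]. This divides it into $j$ competitors for $T$, and one of these is better than $T$. $\square$

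### 3.3. Tight surfaces

A surface is *coherent* if, on each annulus of $A$, its boundary crosses the fibres in one direction, and this direction is positive for vertical annuli. Adjacent oppositely oriented boundary circles can be joined by an annulus without changing cost or weight. So a least surface can be made coherent, provided that its algebraic intersection with each compact vertical edge is non-negative.

A least coherent surface can be made normal. Indeed, after compressible tori are discarded it is incompressible. The usual normalisation moves are then isotopies. Those that cross an unmarked edge would reduce the weight, and coherence excludes those that cross a marked edge.

No non-empty union of compact components of a least normal coherent surface is null-homologous. For such a union would be closed, by coherence, and removing it would reduce the weight.

Let $T^+$ be the union of $T$ and a copy of $R_v$ for each positive vertex $v\notin W$. We call $T$ *tight* if it is least, normal and coherent, and $T^+$ is minimal.

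To decompose along a non-compact surface $T$, we cut $N_D$ along $T\cap N_D$ for a large integer $D$. The result is again denoted by $X$.

**Lemma 3.3.** *Suppose that $T$ and $T^+$ are minimal, that $T$ is coherent, and that no closed component of $T$ is null-homologous. Then every component of $X$ is taut.*

*Proof.* The surface $T$ is incompressible, so $X$ is irreducible. The surface $R_+(X)$ is isotopic to a truncation of $T^+$. Hence it has minimal cost, given its class and its boundary on the vertical annuli. The surface $R_-(X)$ has the same class, the same boundary on these annuli, and the same cost. So it has minimal cost too.

A compression of $R(X)$ would therefore have to be along a torus component. But these tori are components of $T$ or of $R(N)$, and so are incompressible. The horizontal annuli of $X$ lie in $A(N)$, so they are incompressible too. Finally, in any component of $X$ other than a ball, the annuli are $\pi_1$-injective. There, cost and $\chi_-$ agree, which gives (3). $\square$

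### 3.4. Coordinates

A compact normal surface is given by the numbers of its triangles and quadrilaterals of each type. These satisfy the usual matching equations.

At a vertex $v\in W$, there are infinitely many triangles. We count them relative to a reference sheet of the spiral, so that their coordinates may be negative. At such a vertex, the two sides of a matching equation differ by $m\zeta_v$. Here $\zeta_v$ is a fixed integral cocycle on the dual graph of the triangulated surface $R_v$, representing $z|R_v$ up to the sign convention.

We regard $m$ as an extra variable, so that the equations are homogeneous, and we work modulo the links of vertices in $W$. Conversely, suppose that an integral solution has $m>0$, is non-negative apart from the triangles at $W$, and has at most one quadrilateral type in each tetrahedron. Stacking the discs then gives an embedded, unoriented normal surface with these ends.

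## 4. Crushing

### 4.1. Blocks and cycles

Let $T$ be either a normal sphere or a normal surface whose truncations are decomposing surfaces. Suppose that it has quadrilaterals in $k$ tetrahedra. Temporarily remove a ball around each finite vertex, and cut along $T$.

Each face is divided into rectangles and one central hexagon. Each tetrahedron is divided into product regions, together with either one *core* or two *prisms*. The core occurs when there is no quadrilateral, and it meets four hexagons. A prism is a product on a hexagon.

The product regions, together with thin neighbourhoods of the rectangles and of the segments of edges, form an $I$-bundle $\mathcal B$. Its horizontal boundary lies in $R(X)$ and the spheres to be capped off. The remainder consists of slightly trimmed cores and prisms, which we call *blocks*. They are glued along hexagons to form handlebodies, and these meet $\mathcal B$ in annuli, which we call *cycles*. Any other vertical boundary of $\mathcal B$ lies in $A(X)$.

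A handlebody without cores is a solid torus, with one or three cycles, each winding non-trivially around it. In any other handlebody, the chains of prisms pair up the faces of the cores. This defines a triangulation, whose edges correspond to the cycles. These triangulations have $k$ fewer tetrahedra in total than the original one.

### 4.2. Pieces

Call a cycle *trivial* if both of its boundary curves bound discs in $R(X)$ or in the spheres to be capped off. Call it *non-trivial* if neither does. Suppose that every cycle is of one of these kinds.

Cut along all the cycles. Attach a 2-handle along each copy of a trivial cycle, mark each copy of a non-trivial one, and cap off spheres. We call the resulting manifolds the *pieces*.

The operation on the trivial cycles is surgery along spheres. To see this, attach a collar to $R(X)$. The boundary curves of the trivial cycles bound disjoint discs in this collar and in the capping balls. These discs extend the trivial cycles to the required spheres.

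A piece with non-empty boundary has one of three forms.

- *A triangulated piece.* Its marked edges are its non-trivial cycles. No component of its $R$ is a disc.
- *A solid torus of prisms.* All its cycles are non-trivial, since consecutive ones have boundary curves that are parallel in $R(X)$. It is taut.
- *An $I$-bundle over a surface.* If both signs occur, it is a product and is taut. If only one sign occurs, it is taut exactly when its base has zero Euler characteristic.

A closed piece that contains no core is $S^3$, $\mathbb{RP}^3$ or $L(3,1)$.

### 4.3. The algorithm

**Proposition 4.1.** *There is a polynomial-time algorithm with the following properties. It takes a marked triangulation and the coordinates and orientation of $T$, and it determines whether $X$ has a degenerate component. It then either rejects, or outputs marked triangulations with at least $k$ fewer tetrahedra in total. Ignoring closed components of $X$:*

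1. *if it does not reject and its outputs are weakly taut, then the components of $X$ are weakly taut;*
2. *if the components of $X$ are taut and not bare, then it does not reject and its outputs are taut.*

*Proof.* We use the algorithm of Agol, Hass and Thurston [2]. Its input is a list of isometries between intervals of integers, and a piecewise constant vector-valued weight function, all in binary. In polynomial time, it lists the weights of the orbits, with multiplicities.

Apply this to the cells of $\mathcal B$ and of its horizontal boundary, as in [11, Section 9]. For each component, we obtain its Euler characteristic, its signs, its incident cycles, and whether it meets $A(N)$. The same method finds the components of $T$, tests orientations, and computes signed intersections with edges.

When $T$ is non-compact, we first discard the triangles beyond a certain depth. Choose this depth to exceed all the coordinates by a sufficiently large multiple of $t\,m\sum_v\|\zeta_v\|_1$. It has polynomially many digits. A component of $\mathcal B$ that reaches this depth at $v$ is non-compact if $z|R_v\neq 0$, because one can travel outwards for ever around a loop on which $z$ is non-zero. We only apply the algorithm when this holds for all $v\in W$. Such components give product pieces of $X$ containing both signs, so we need no further information about them.

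We now know how $R(X)$ is assembled. So we can find the trivial cycles, the degenerate components and the triangulated pieces. Form a graph with a node for each piece and an edge for each cycle, merging the non-compact components of $\mathcal B$ into one node. In the components of $X$ that have boundary, check the following.

- No component is bare, and each cycle is trivial or non-trivial.
- Each trivial cycle separates the graph, with only closed pieces on one side.
- Each $I$-bundle piece with boundary of only one sign has base of zero Euler characteristic.

Reject if a check fails. Otherwise, output the triangulated pieces that have boundary.

The second check says that the sphere surgeries only remove closed summands. Lemma 2.2 then gives (1). For (2), incompressibility gives the first check and irreducibility gives the second. The removed summands are 3-spheres. Lemma 2.2 then shows that all pieces with boundary are taut, which gives the third check. $\square$

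## 5. Surfaces determined by their pattern

Let $T$ be a non-empty normal surface with no link components, where $W=\{v:z|R_v\neq0\}$. The *pattern* of $T$ lists the tetrahedra containing quadrilaterals, together with the disc types that occur in each of these.

Let $L(T)$ be the space of real solutions of the equations of Section 3.4 that vanish on

- all quadrilateral types not in the pattern;
- the triangle types absent from the listed tetrahedra;
- the triangles at any vertex outside $W$ that meets no listed tetrahedron.

Any $u\in L(T)$ vanishes on *every* disc type absent from $T$. For an absent triangle, this follows by applying the matching equations along a path in the vertex link, up to the first listed tetrahedron.

We call $T$ *extremal* if $L(T)$ has dimension one and $T$ is the smallest two-sided surface in it. Given $z$, an extremal surface can be computed from its pattern in polynomial time.

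In the rest of this section, $N$ is taut and every normal sphere is a link.

### 5.1. Where orientations reverse

**Lemma 5.1.** *Let $T$ be tight. Let $P$ be a component of $\mathcal B$ whose horizontal boundary lies in $T$ and has only one sign. Then $P$ is a copy of $D^2\times I$, whose vertical boundary is a single cycle.*

*Proof.* By coherence, $P$ misses the marked edges and the far parts of the spirals. So it is compact, and its vertical boundary consists of cycles. There is at least one cycle $\alpha$, since otherwise $\partial P$ would be a null-homologous union of components of $T$.

Let $a_1$ and $a_2$ be the boundary curves of $\alpha$. Somewhere, $\alpha$ crosses a face beside an arc $g$ of an unmarked edge, where $g$ joins two points of $T$.

Suppose that $a_1$ and $a_2$ are essential in $T$. Cut $T$ along them and insert two copies of $\alpha$. This preserves the class, cost and weight, and creates no spheres. But the new surface has an arc that returns to the edge around $g$. So its weight can be reduced, which is a contradiction.

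Hence, by incompressibility, $a_1$ and $a_2$ bound discs $D_1$ and $D_2$ in $T$. Each disc leaves its boundary either on the side of $P$ or on the side of the blocks. Unless $D_2\subset D_1$, an isotopy replaces $D_2$ by the union of $\alpha$ and a copy of $D_1$. The same holds with the indices exchanged. Since $T$ is least, it follows that $w(D_1)=w(D_2)$.

If the discs are nested, the annulus between them has weight zero and so misses the endpoints of $g$. Then the inner disc is on the side of $P$ and the outer disc is on the side of the blocks. But whenever the discs are on different sides, replacing the one on the side of the blocks creates a returning arc around $g$. So the discs are disjoint and on the same side.

The sphere $D_1\cup\alpha\cup D_2$ bounds a ball $B$. By the choice of weights, $D_1$ and $D_2$ meet each edge equally often. So the sphere meets each edge an even number of times. As the signed vertices lie outside $B$, so do all the vertices.

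In a given face, let $n_i(x)$ be the number of normal arcs at the corner $x$ whose midpoint lies in $D_i$. Then $D_i$ meets the side $xy$ in
$$n_i(x)+n_i(y)+\eta_{xy}$$
points. Here $\eta_{xy}=0$ unless $\alpha$ passes that side of the hexagon. In that case, it is $1$ or $-1$ according to the side of $\alpha$ on which the discs lie. In particular, it does not depend on $i$. The three sides of the face now give $n_1=n_2$.

A path from the centre of the hexagon to a corner, through the midpoints of the arcs, therefore crosses the sphere an even number of times. Thus $B$ contains no hexagon, and hence no block. So $B$ contains $P$, and $\alpha$ is the only cycle of $P$. If the discs were on the side of the blocks, a component of $T$ would lie in $B$, which is impossible. So they form the horizontal boundary of $P$. $\square$

### 5.2. Deforming to an extremal surface

**Proposition 5.2.** *Let $T$ be tight, with no link components. If $W\neq\emptyset$, let $\ell$ be the coordinate $m$. Otherwise, let $\ell$ be either the number of quadrilaterals or the number of intersections with marked edges. If $\ell(T)>0$, then there is an extremal tight surface with $\ell>0$ that uses only disc types of $T$. It is connected if $W=\emptyset$, and otherwise it has no compact components.*

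*Proof.* A *run* is a maximal family of consecutive parallel discs with the same orientation. There are finitely many runs. Among the tight surfaces with $\ell>0$ that use only disc types of $T$, choose one with the fewest runs, and rename it $T$.

Suppose that $\dim L(T)>1$. Then there is a non-zero integral $u\in L(T)$ with $\ell(u)=0$. It satisfies the ordinary matching equations. It has a non-zero quadrilateral coordinate, since otherwise it would be a combination of links. We will orient the surfaces $jT+su$.

A *gap* is an arc of an edge between consecutive points of $T$. It is *reversing* if these points have opposite signs. The reversing gaps are fibres of the components $P$ considered in Lemma 5.1.

A *shift* for a gap on the edge $xy$ is a pair of integers $(e_x,e_y)$ whose sum is the number of points that $u$ assigns to this edge. Suppose that two gaps are joined by a rectangle at the corner $x$ of a face. We say that their shifts *agree* if their values $e_x$ are equal. This identification is consistent around each product region of a tetrahedron. So shifts can be transported along paths in $P$, and the result depends only on the homotopy class of the path.

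A gap on the side of a hexagon has a *standard* shift, in which $e_x$ is the number of arcs that $u$ assigns to the corner $x$ of that face. Along a cycle, the standard shifts agree. Indeed, within each block they are determined by a triangle coordinate of $u$. By Lemma 5.1, $P$ is simply connected and has only one cycle. So there is an agreeing choice of shifts for all the reversing gaps that is standard at every hexagon.

Suppose that a reversing gap lies $p$ points from the end $x$ of its edge. In $jT+su$, place the corresponding change of orientation $jp+se_x$ points from $x$. At vertices of $W$, positions are measured from the reference sheet. A finite run of length $r$ then acquires length $jr+s\delta$, for some integer $\delta$ depending on the run. Provided these lengths are non-negative, the orientations match across every face. We obtain a coherent oriented normal surface, whose class, cost and weight depend linearly on $(j,s)$.

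Some quadrilateral run has $\delta\neq0$. So we can choose $j>0$ and $s$ such that all the lengths are non-negative and at least one is zero. Call the resulting surface $T_1$. For large $j'$, let $T_2=j'T-su$, oriented in the same way.

Neither surface contains a link, because both use only disc types of $T$. Hence neither contains a sphere. They sum to $j+j'$ copies of $T$. Lemma 3.2, applied to $T$ and to $T^+$, shows that $T_1$ is tight. But $\ell(T_1)>0$ and $T_1$ has fewer runs, which is a contradiction.

Thus $T$ is a multiple of a primitive solution. That solution has no one-sided component. Otherwise, $T$ would contain the boundary of a neighbourhood of this component. This boundary would be either compact and null-homologous, or oppositely oriented on adjacent sheets of a spiral.

So the primitive surface is a union of components of $T$, and it is tight by Lemma 3.2. Any compact component of it gives an element of $L(T)$. This proves the last assertion. $\square$

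## 6. The existence of decomposing surfaces

### 6.1. Choosing where to spin

Reversing all the signs preserves tautness and weak tautness. When $\partial N$ consists of tori, so does reversing the signs on any one of them. We use this freedom to choose the signs and a set $V_0$ of vertices at which we will not spin.

- Suppose that $\partial N$ has a component with negative Euler characteristic. Arrange that $w(R_-)\geq w(R_+)$. Let $V_0$ consist of the first negative vertex $v_0$ with $\chi(R_{v_0})<0$. Such a vertex exists when $N$ is taut.
- Suppose that $\partial N$ consists of at least two tori. Let $V_0$ be the set of vertices on a torus for which $\sum w(R_v)$ is largest. Take the other tori in turn, and choose their signs so that each contribution to $\sum\sigma_vw(R_v)$ opposes the running total. Then
$$\Big|\sum_{v\notin V_0}\sigma_vw(R_v)\Big|\leq\sum_{v\in V_0}w(R_v).$$

An algorithm can make these comparisons by treating $\epsilon$ as infinitesimal. We take $\epsilon$ small enough to give the same outcomes. Let $F_0$ be the union of the surfaces $R_v$ over the signed vertices $v\notin V_0$.

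Using a fixed polynomial-time algorithm, choose a non-zero $z\in H^1(N;\mathbb Z)$ that vanishes on $R_v$ for all $v\in V_0$, if there is one.

**Lemma 6.1.** *Suppose that $N$ is taut and not terminal, that all marked edges are vertical, and that $\partial N$ is not a single torus. Then $z$ exists. Moreover, no union of links homologous to $F_0$ has smaller $(c,w)$ than $F_0$.*

*Proof.* Suppose first that $V_0$ is the set of vertices on a torus containing annuli of $A$. Then only one linear condition is imposed on $z$, and $b_1(N)\geq2$. So $z$ exists.

Otherwise $V_0$ is a single vertex, corresponding to a component $F$ of $R$. If $z$ does not exist, then $H_i(N,F;\mathbb Q)=0$ for $i=0,1,3$. Since $\chi(N)=\chi(R_\pm)\leq\chi(F)$, the same is true for $i=2$. So (T2) holds, contrary to assumption.

The only relation among the classes $[R_v]$ is $\sum\sigma_v[R_v]=0$. So the representatives to be considered are obtained by adding $j$ times this relation to $F_0$. Their cost and weight are convex in $j$, so it suffices to consider $j=\pm1$.

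In the first case of the rule above, $j=1$ increases the cost by $2c(R_{v_0})>0$. The choice $j=-1$ preserves the cost and increases the weight by $w(R_-)-w(R_+)\geq0$. In the second case, all costs vanish, and the displayed inequality gives the result. $\square$

### 6.2. The existence of a least spun surface

**Lemma 6.2.** *In the situation of Lemma 6.1, suppose that $F_0$ is least. Let $W$ be the set of signed vertices outside $V_0$. Then there is a tight surface whose ends are the spirals determined by $z$.*

*Proof.* Extend a surface dual to $z$ by the spirals, giving a surface $T^0$. By adding copies of $R_v$ for $v\in V_0$, we arrange that it has non-negative algebraic intersection with each marked edge that has both ends in $V_0$.

For each integer $D\geq0$, let $T_D$ be a least compact surface in $N_D$ that is homologous to $T^0\cap N_D$ and has the same boundary on $R(N_D)$. One further turn of the spirals adds $(c(F_0),w(F_0))$. Hence the pairs
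$$\big(c(T_D)-Dc(F_0),\ w(T_D)-Dw(F_0)\big)$$
are lexicographically non-increasing. We claim that they are eventually constant. In what follows, "bounded" means bounded independently of $D$.

Fix a least compact surface $\bar T$ in $N$ that is homologous to $-(T^0\cap N)$, and whose boundary on $R$ is a reversed parallel copy of that of $T^0\cap N$. Identify $N_D$ with $N$. Lemma 3.1 gives a sum of $T_D$ and $\bar T$, for which both cost and weight add.

Join up its oppositely oriented boundary arcs and curves on $R$ by a bounded number of bands and annuli, missing the unmarked edges. Cap off the bounded number of trivial boundary circles that result, and discard the bounded number of spheres. We obtain a compact surface $U$, representing $D[F_0]$, whose cost differs from that of $T_D$ by a bounded amount.

As in Lemma 3.2, $U$ is the disjoint union of $D$ competitors $U_1,\dots,U_D$ for $F_0$. Each has cost at least $c(F_0)$. So the first coordinate of our pair is bounded below, and hence is eventually constant.

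It follows that all but a bounded number $b$ of the $U_i$ have cost exactly $c(F_0)$. These have weight at least $w(F_0)$. The second coordinate equals
$$\sum_{c(U_i)=c(F_0)}\big(w(U_i)-w(F_0)\big)\;+\;w'\;-\;b\,w(F_0)\;-\;w(\bar T),$$
where $w'$ is the total weight of the other $U_i$ and of the discarded spheres. Weights of compact surfaces form a closed discrete subset of $[0,\infty)$. So these expressions admit no infinite decreasing sequence. This proves the claim.

For large $D$, extending $T_D$ by the spirals therefore gives a least surface $T$. We make it coherent and normal, as in Section 3.3.

In the first case of Section 6.1, $T^+=T$. In the second case, $T^+-T$ has cost zero. Adding a reversed copy of it to a cheaper competitor for $T^+$ would give a cheaper competitor for $T$. So $T^+$ is minimal in both cases. $\square$

### 6.3. The next surface in the hierarchy

**Theorem 6.3.** *Let a marked triangulation be taut and not terminal, with signs chosen as in Section 6.1. Then it contains a normal surface $T$, with at least one quadrilateral, of one of the following types:*

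- *(a) an extremal sphere;*
- *(b) a connected compact surface with all quadrilateral coordinates at most 2;*
- *(c) a connected compact extremal surface;*
- *(d) an extremal surface without compact components, whose ends are determined by $z$, with $W=\{v:z|R_v\neq0\}$ non-empty.*

*In types (b), (c) and (d), $T$ is oriented and gives a decomposing surface, and every component of $X$ is taut and non-degenerate.*

*Proof.* Suppose first that there is a normal sphere other than a link. Write its vector as a non-negative combination of extreme solutions that use only its disc types. None of these is a link, and one has positive Euler characteristic. The corresponding primitive surface is connected, so it is a sphere or a projective plane. In the latter case, we double it. This gives (a). Note that this argument also applies to closed triangulations.

From now on, every normal sphere is a link.

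*Case 1. $\partial N$ is a single torus.*

Since $N$ is neither bare nor terminal, $A$ is non-empty and its cores are rationally null-homologous. So there is a coherent surface with non-empty boundary lying in a single annulus of $A$. Take a least normal coherent competitor $T$. It is tight, because $R$ has cost zero.

It has no link components, since these would meet $A$ in more than one annulus or in both directions. Apply Proposition 5.2, with $\ell$ the number of intersections with marked edges. This gives a surface of type (c) with non-empty boundary. The components of $X$ are taut by Lemma 3.3.

A degenerate component of $X$ would contain a side of this surface, which would then be an annulus. Its two boundary curves are coherently oriented in one annulus of $A$. So each side of it adjoins the vertical annulus between them. Hence $X$ has no degenerate component.

*Case 2. $\partial N$ is not a single torus, and some marked edge is horizontal.*

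Let $F$ be a component of $\bar R$ that contains a horizontal annulus. It is incompressible by Lemma 2.1. A parallel copy of it meets each unmarked edge at most twice and each vertical edge at most once, and it misses the horizontal edges. Normalise it by an isotopy, giving $T$. This does not increase any of these numbers.

If $T$ is a link, then it is parallel to a component of $\bar R$ other than $F$. So $N$ is a product on $F$, and (T2) holds, contrary to assumption. Hence $T$ has type (b).

One component of $X$ is $F\times I$. The other is a copy of $N$ in which the horizontal annuli in $F$ are no longer marked. Both are taut and non-degenerate.

*Case 3. $\partial N$ is not a single torus, and all marked edges are vertical.*

Suppose that $F_0$ is not least. By Lemma 6.1, a least normal coherent competitor $T$ has a component that is not a link. The surface $F_0\cup R_+$ is a union of components of three copies of the class $[R_+]$, namely $R_+\cup R_+\cup R_-$. So it is minimal, by Lemma 3.2. Hence $T^+$ is minimal and $T$ is tight.

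If instead $F_0$ is least, take the tight surface $T$ given by Lemma 6.2. It is not a union of links, because $z\neq0$.

In either situation, discard all the link components of $T$. In the second, also remove from $W$ the vertices where $z$ vanishes. The remaining surface is tight, by Lemma 3.2. Proposition 5.2 gives a surface of type (c) or (d), and Lemma 3.3 shows that the components of $X$ are taut.

All the annuli of $X$ are vertical. So the boundary of a degenerate component would be a null-homologous closed component of $T$, or all of $\partial N$. Both are impossible. $\square$

## 7. The certificate and its verification

We use two facts about the Thurston norm. Doubling a manifold along its boundary doubles the norm [11, Lemma 14.2]. The norm is unchanged by surgery along spheres, when the class is restricted to the resulting manifold [11, Proposition 11.2].

So we may assume that $M$ is closed, and we treat its components separately. We store $\phi$ as a cocycle on the dual graph of the triangulation.

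We also use the following theorem of Tollefson and Wang ([18, Theorem 3.3]; see also [11, Theorem 8.4]). Let $M$ be closed, orientable and irreducible, with a simplicial triangulation. An oriented normal surface is *lw-taut* if it minimises $\chi_-$ in its class, has no null-homologous union of components, and has the fewest intersections with edges subject to these conditions. Every non-zero class has such a representative.

> If $S$ is lw-taut, then every normal surface that uses only disc types of $S$ has an orientation making it lw-taut. With these orientations, the homology class is linear in the normal coordinates.

### 7.1. A description of the certificate

The certificate has three parts.

**I. Spheres.** This part lists the patterns of a sequence of extremal spheres. Each lies in one of the closed triangulations produced by crushing the earlier ones.

**II. The first surface.** Consider each resulting closed triangulation on which the class is non-zero, and replace it by its second barycentric subdivision. The certificate gives a set of disc types, with at most one quadrilateral type in each tetrahedron, and a list of orientation bits.

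**III. The hierarchy.** For each non-terminal marked triangulation encountered, the certificate gives one of the types (a)–(d) of Theorem 6.3. It also gives the pattern of the surface or, in type (b), its non-zero quadrilateral coordinates. In types (b) and (c), one further bit specifies the orientation.

### 7.2. The algorithm to verify this certificate

The verifier rejects whenever a construction or check below fails.

**I.** It computes each surface from its pattern, and checks that it is a sphere containing a quadrilateral. It crushes as in Sections 4.1 and 4.2, and keeps the triangulated pieces, all of which are closed. Each new face pairing comes from a chain of prisms, and its value under the new cocycle is the sum of the values of $\phi$ along this chain. The $\ell^1$ norm of the cocycle does not increase.

**II.** By linear programming, it finds primitive extreme solutions that span the cone defined by the given disc types. These surfaces are connected. It orients them using one bit each, computes their classes, and extends linearly. It then finds an integral point $T$ of the cone whose image is $q\phi$, for some positive integer $q$.

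The surface $T$ has $O(t)$ parallelism classes of components, by Kneser–Haken finiteness. The verifier orients each class using one bit. It checks directly that $T$ has no sphere components and is dual to $q\phi$, and it records $\chi_-(T)/q$. It applies Proposition 4.1, and checks that $X$ has no degenerate component. The outputs are placed on a list.

**III.** It takes marked triangulations from the list in turn. Terminal ones are discarded. For any other, it chooses the signs and $z$ as in Section 6.1. It then computes $T$ and checks that it contains a quadrilateral.

- In type (a), it checks that $T$ is a sphere that separates $N$, with all of $\partial N$ on one side. This can be read off from the parities of its intersections with the edges.
- In types (b) and (c), it checks that $T$ is connected, two-sided and not a sphere.
- In type (d), it checks that all marked edges are vertical, that $T$ has no compact components, and that the orientations of the spirals extend over $T$.
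- In types (b), (c) and (d), it also checks that $T$ crosses the vertical edges positively, and that $X$ has no degenerate component.

It then applies Proposition 4.1 and adds the outputs to the list.

The verifier accepts if the list becomes empty and the recorded numbers sum to $n$, or to $2n$ if $M$ was doubled.

Each step in I and III removes at least one tetrahedron, so there are $O(t)$ steps. Each surface comes from a linear system whose size is polynomial in the input. In part III, this system depends only on the current marked triangulation and the pattern, so coordinates do not grow along the hierarchy. Hence the running time is polynomial.

### 7.3. A proof that the certificate does certify the norm

Suppose that the verifier accepts. We show, by induction on the number of tetrahedra, that every marked triangulation on the list is weakly taut.

For terminal ones, this is Lemma 2.4. For the others, the components of $X$ that have boundary are weakly taut, by induction and Proposition 4.1(1). In type (a), $N$ is the connected sum of the one such component and a closed manifold. In the other types, Lemma 2.3 applies.

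Proposition 4.1(1) and Lemma 2.3 now show that each surface in part II minimises $\chi_-$ in its class. The crushing in part I is surgery along spheres, and the pieces that it discards have zero first Betti number. So the sum of the recorded numbers is the Thurston norm.

### 7.4. The existence of the certificate

Suppose that the norm is $n$. In part I, continue to crush extremal spheres for as long as there is a normal sphere other than a link. This is possible by the first paragraph of the proof of Theorem 6.3. The resulting manifolds are irreducible.

In part II, use the disc types of an lw-taut representative of the class, and the orientations given by Tollefson and Wang. The surface $T$ found by the verifier is then lw-taut. Its parallel components have the same orientation, since no union of components is null-homologous. For the same reason, $X$ has no degenerate component. By Lemma 3.3, the components of $X$ are taut. So Proposition 4.1(2) produces taut marked triangulations.

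In part III, use the surfaces given by Theorem 6.3. In type (a), $N$ is irreducible, so the component of $X$ with boundary is a copy of $N$. Thus, in every type, the checks succeed and the outputs are again taut. The number of tetrahedra falls at each step, so the list is eventually emptied.

It remains to count bits. Part II uses $O(t)$ bits in total, and it increases the number of tetrahedra by only a constant factor. A step in part I or III whose surface has quadrilaterals in $k$ tetrahedra names these tetrahedra, and gives a bounded amount of information about each. This takes $O(k\log t)$ bits. These $k$ tetrahedra are then destroyed, so the values of $k$ sum to $O(t)$.

The certificate therefore has $O(t\log t)$ bits. This completes the proof of Theorem 1.1. $\square$
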